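# Global linearization of Poisson actions: a complete criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseev proved that a Poisson action of a compact simple Poisson–Lie group with an equivariant moment map becomes Hamiltonian after a universal change of symplectic form. We determine exactly which Poisson–Lie groups, compact or not, admit such a global linearization. For compact connected groups we also remove the moment map hypothesis: every Poisson action on a symplectic manifold preserves a cohomologous symplectic form.

## 1. Introduction

### Setting

Let $\mathfrak g$ be a finite-dimensional real Lie bialgebra, with Manin triple $\mathfrak d=\mathfrak g\oplus\mathfrak h$ and invariant pairing $\langle\,,\rangle$. Let $D$ and $H=G^*$ be the simply connected groups of $\mathfrak d$ and $\mathfrak h$. The group $H$ acts on $D$-spaces through the homomorphism $H\to D$. Generating vector fields are $\xi_M(p)=\frac d{dt}\big|_0\exp(t\xi)p$, so $[\xi_M,\eta_M]=-[\xi,\eta]_M$.

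Put $\theta=dh\,h^{-1}$. For $\zeta\in\mathfrak d$, put $\theta_\zeta=\langle\theta,\zeta\rangle$ and define a vector field on $H$ by
$$h^{-1}\zeta_H(h)=\operatorname{pr}_{\mathfrak h}\operatorname{Ad}_{h^{-1}}\zeta .$$
For $\zeta\in\mathfrak g$ these are the dressing vector fields.

A *Lu–Weinstein space* is a symplectic manifold $(M,\omega)$ with a $\mathfrak g$-action and an equivariant map $m:M\to H$ such that $\iota_{\xi_M}\omega=m^*\theta_\xi$. A *Hamiltonian space* has instead an equivariant map $\mu:M\to\mathfrak g^*$ with $\iota_{\xi_M}\omega=d\langle\mu,\xi\rangle$; its symplectic form is then invariant. Alekseev's parameter $t$ and his sign are absorbed in the pairing. For actions of connected groups, infinitesimal invariance and equivariance imply the global ones.

An *$r$-matrix* is a skew map $r:\mathfrak h\to\mathfrak g$ such that the Lagrangian subspace $\mathfrak p=\{a-ra:a\in\mathfrak h\}$ satisfies $[\mathfrak g,\mathfrak p]\subset\mathfrak p$. Write $\sigma(a,b)=\langle a,rb\rangle$ and $\xi\cdot a=\operatorname{pr}_{\mathfrak h}[\xi,a]$. Expanding $\langle[\xi,a-ra],b-rb\rangle=0$ turns this condition into
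$$\langle\xi,[a,b]\rangle=\sigma(\xi\cdot a,b)+\sigma(a,\xi\cdot b).\tag{1}$$
Thus an $r$-matrix exists exactly when $\mathfrak g$ is coboundary. The pairing identifies $\mathfrak p$ with the coadjoint module $\mathfrak g^*$, and its invariance gives $[\mathfrak p,\mathfrak p]\subset\mathfrak g$.

### The best previous results

* **Global results for compact groups.** For compact simple groups, Alekseev [1] constructed an equivariant diffeomorphism $E:\mathfrak g^*\to H$ and a closed 2-form $\Omega$ on $\mathfrak g^*$ with the following property. Setting $\mu=E^{-1}m$ and $\tilde\omega=\omega-\mu^*\Omega$ turns every Lu–Weinstein space into a Hamiltonian space. For the standard structure on a compact group, Alekseev–Meinrenken–Woodward [2] proved compatibility with products, and Xu [3] interpreted the construction as a Morita equivalence. Ginzburg [4] obtained existence results for moment maps of compact semisimple groups.
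* **Local results for general groups.** Enriquez–Etingof–Marshall [5] linearized $G^*$ formally for quasitriangular $\mathfrak g$. Alekseev–Meinrenken [6] extended Alekseev's construction to all coboundary $\mathfrak g$ *near the unit of $G^*$*, and deduced local Poisson linearizability.

I know of no earlier criterion for the global statement. The attributions here are from memory, without a literature search.

### New results

**Theorem A.** *For any finite-dimensional real Lie bialgebra, the following are equivalent.*

**(a)** *There is a diffeomorphism $E:\mathfrak g^*\to H$ with the following property. Every Lu–Weinstein space $(M,\omega,m)$ has a symplectic form $\tilde\omega$ for which the same action is Hamiltonian with equivariant moment map $E^{-1}m$, and $\iota_w(\omega-\tilde\omega)=0$ for all $w\in\ker dm$.*

**(b)** *The bialgebra is coboundary, the dressing vector fields are complete, and the dressing action is conjugate by a homeomorphism to a linear representation.*

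**(c)** *There is an $r$-matrix such that, for every $x\in\mathfrak p$:*

* **(S)** *$\operatorname{ad}x:\mathfrak d\to\mathfrak d$ has no nonzero purely imaginary eigenvalue;*
* **(T)** *$e^{\operatorname{ad}x}\mathfrak g\cap\mathfrak h=0$.*

*In that case every $r$-matrix satisfies (S) and (T). Moreover, there are an explicit real-analytic $E$ and an exact real-analytic 2-form $\Omega$ on $\mathfrak g^*$ such that*
$$\mu=E^{-1}m,\qquad\tilde\omega=\omega-\mu^*\Omega\tag{2}$$
*is a bijection between Lu–Weinstein structures and Hamiltonian structures on any $\mathfrak g$-manifold. In particular $[\tilde\omega]=[\omega]$.*

The condition on $\ker dm$ holds in Alekseev's construction, and it makes the reduced spaces of $\omega$ and $\tilde\omega$ agree. We use it only to show that $\mathfrak g$ is coboundary. For coboundary $\mathfrak g$ it can be omitted from (a).

**Corollary.**

1. *Every compact connected Poisson–Lie group satisfies (a).*
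2. *Suppose $r$ is triangular, that is, $[\mathfrak p,\mathfrak p]=0$. Then (a) holds if and only if $\sum_i[\xi_i,rx^i]=0$, where $\xi_i,x^i$ are dual bases of $\mathfrak g,\mathfrak g^*$.*
3. *For noncompact simple $\mathfrak g$, (a) holds if and only if the structure is triangular and satisfies the condition in 2.*
4. *For any real Lie algebra $\mathfrak f$, give $\mathfrak f\ltimes\mathfrak f^*$ its Drinfeld double bialgebra structure. Then (a) holds if and only if $\mathfrak f$ is exponential, meaning that no $\operatorname{ad}u$, $u\in\mathfrak f$, has a nonzero purely imaginary eigenvalue.*

**Theorem B.** *Let a compact connected Lie group $K$, with any multiplicative Poisson structure, act by a Poisson action on a symplectic manifold $(M,\omega)$. Then $M$ has a $K$-invariant symplectic form cohomologous to $\omega$. No moment map is assumed, and $M$ need not be compact.*

The 2-form in Section 3 is a version of the one in [1, 6], and the use of $D/G$ follows [6, 7]. The main new ingredients are the implication (iii)⇒(i) of Proposition 1, which gives necessity in Theorem A, and the argument of Section 6.

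### Results used without proof

Besides textbook facts on Lie groups and symmetric spaces, we use the following.

* **(F1)** (Lu [8], Weinstein [9].) A Poisson map from a symplectic manifold to $H$ generates a Lu–Weinstein space, and every Poisson manifold has local symplectic realizations. So every point of $H$ is in the image of a Lu–Weinstein moment map that is a submersion.
* **(F2)** (Lu [8].) For a Poisson action on $(M,\omega)$, the $\mathfrak h$-valued 1-form defined by $\langle\vartheta,\xi\rangle=\iota_{\xi_M}\omega$ satisfies $d\vartheta(v,w)=[\vartheta(v),\vartheta(w)]$. This is also the equation satisfied by $\theta$.
* **(F3)** (P. A. Smith; see [10, Ch. III].) The fixed set of a smooth involution of a contractible manifold is mod 2 acyclic, hence connected.
* **(F4)** (Helmstetter, Segal [11].) Consider a finite-dimensional real algebra whose left multiplications satisfy $[L_x,L_y]=L_{xy-yx}$, and let $R_x$ denote right multiplication. Then all $1+R_x$ are invertible if and only if all $R_x$ have trace zero.

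## 2. Symmetric spaces with linear isotropy action

In this section $D$ is any connected Lie group with an involution $\tau$, $G$ is an open subgroup of $D^\tau$, and $\mathfrak d=\mathfrak g\oplus\mathfrak p$ is the eigenspace decomposition. Let $X=D/G$, with base point $o$.

The map $\operatorname{Exp}:\mathfrak p\to X$, $x\mapsto\exp(x)o$, is $G$-equivariant, and
$$d\operatorname{Exp}_x=\exp(x)_*\circ\frac{\sinh\operatorname{ad}x}{\operatorname{ad}x}.\tag{3}$$
For $\Sigma\subset\mathfrak g$, let $Z(\Sigma)$ be the common zero set of the fields $\xi_X$, $\xi\in\Sigma$. In particular $Z(\emptyset)=X$.

**Proposition 1.** *The following are equivalent:*

(i) *$X$ is simply connected and (S) holds for all $x\in\mathfrak p$;*

(ii) *$\operatorname{Exp}$ is a diffeomorphism;*

(iii) *$Z(\Sigma)$ is contractible for every $\Sigma\subset\mathfrak g$.*

The equivalence of (i) and (ii) is a known extension of the Dixmier–Saito theorem; see Voglaire [12]. We include the proof.

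**Proof. (i)⇒(ii).** We may take $D$ simply connected, and then $G$ is connected. By (3) and (S), $\operatorname{Exp}$ is a local diffeomorphism. We prove bijectivity by induction on $\dim\mathfrak d$.

Suppose $\mathfrak d$ is semisimple, and choose a Cartan involution commuting with $\tau$. If it fixes $x\in\mathfrak p$, then $\operatorname{ad}x$ is semisimple with imaginary spectrum, so $x=0$ by (S). Therefore
$$\text{the Killing form is positive definite on }\mathfrak p\text{ and negative definite on }[\mathfrak p,\mathfrak p].\tag{4}$$
So $X$ is a simply connected Riemannian symmetric space of nonpositive curvature, and the Cartan–Hadamard theorem applies.

Otherwise, let $\mathfrak n$ be the last nonzero term of the derived series of the radical. It is a $\tau$-stable abelian ideal. The subgroup $N=\exp\mathfrak n$ is a closed vector group, and $\bar D=D/N$ is simply connected. The image $\bar G$ of $G$ is the identity component of $\bar D^\tau$. The space $\bar X=\bar D/\bar G$ satisfies (i), so its exponential map is bijective.

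The fibres of $X\to\bar X$ are the $N$-orbits, and $N\cap G=\exp(\mathfrak n\cap\mathfrak g)$. Hence $v\mapsto\exp(x)\exp(v)o$ is a bijection from $\mathfrak n\cap\mathfrak p$ to the fibre through $\operatorname{Exp}x$. Since $\mathfrak n$ is an abelian ideal, for $v\in\mathfrak n\cap\mathfrak p$ we have
$$\operatorname{Exp}(x+v)=\exp(x)\exp\Big(\frac{1-e^{-\operatorname{ad}x}}{\operatorname{ad}x}v\Big)o=\exp(x)\exp\Big(\frac{\sinh\operatorname{ad}x}{\operatorname{ad}x}v\Big)o.$$
By (S), $\operatorname{Exp}$ maps $x+(\mathfrak n\cap\mathfrak p)$ bijectively onto that fibre. So $\operatorname{Exp}$ is bijective.

**(ii)⇒(iii).** By equivariance, $\operatorname{Exp}^{-1}Z(\Sigma)$ is a linear subspace.

**(iii)⇒(i).** We first make an observation.

> $(*)$ If $y\in\mathfrak p$ and $\operatorname{ad}y$ has an eigenvalue $i\pi k$ with $k\in\mathbb Z\setminus\{0\}$, then some $\xi\in\mathfrak g$ satisfies $\xi_X(\operatorname{Exp}y)=0$ and $[y,\xi]\ne0$.

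Indeed, $\ker((\operatorname{ad}y)^2+\pi^2k^2)$ is nonzero and $\tau$-stable. The map $\operatorname{ad}y$ is invertible on it and exchanges its $\mathfrak g$- and $\mathfrak p$-parts. So it contains a nonzero $\xi\in\mathfrak g$. Then $[y,\xi]\neq0$ and $e^{-\operatorname{ad}y}\xi=(-1)^k\xi\in\mathfrak g$, which proves $(*)$.

We now use induction on $\dim X$, the case of a point being trivial. The space $X$ is contractible, so only (S) needs proof. Suppose it fails. After rescaling, some $x\in\mathfrak p$ has $i\pi$ as an eigenvalue of $\operatorname{ad}x$. Put
$$p=\operatorname{Exp}x,\qquad\Sigma=\{\xi\in\mathfrak g:\xi_X(p)=0\}.$$
Let $D'$ be the identity component of the centralizer of $\Sigma$ in $D$, with Lie algebra $\mathfrak d'$. It is $\tau$-stable and preserves $Z(\Sigma)$. By $(*)$, $x\notin\mathfrak d'$.

*Step 1: $Z(\Sigma)$ is a smaller symmetric space.* Let $q=a\,o\in Z(\Sigma)$, so that $\Sigma\subset\operatorname{Ad}_a\mathfrak g$. The local chart $w\mapsto\exp(w)q$, $w\in\operatorname{Ad}_a\mathfrak p$, takes the linear field $\operatorname{ad}\xi$ to $\xi_X$ for each $\xi\in\Sigma$. In this chart $Z(\Sigma)$ is $\mathfrak d'\cap\operatorname{Ad}_a\mathfrak p$. Thus $Z(\Sigma)$ is a submanifold in which all $D'$-orbits are open. Being connected, it equals $D'/(D'\cap G)$.

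This symmetric space has dimension $\dim(\mathfrak d'\cap\mathfrak p)<\dim X$. It satisfies (iii), since its zero sets have the form $Z(\Sigma\cup\Sigma')$. By induction and (i)⇒(ii),
$$p=\operatorname{Exp}y\quad\text{for some }y\in\mathfrak d'\cap\mathfrak p.$$
In particular $y\ne x$.

*Step 2: $x$ and $y$ commute.* Since $y$ centralizes $\Sigma$, $(*)$ shows that $\operatorname{ad}y$ has no eigenvalue in $i\pi\mathbb Z\setminus\{0\}$. So $(e^{2\operatorname{ad}y}-1)/\operatorname{ad}y$ is invertible. Applying the map $aG\mapsto a\tau(a)^{-1}$ to $p$ gives $\exp2x=\exp2y$. Hence $e^{2\operatorname{ad}y}x=x$, and so $[y,x]=0$.

*Step 3: a contradiction.* The vector $z=x-y\in\mathfrak p$ is nonzero, and $\exp(z)o=o$. Thus $\{t:\exp(tz)\in G\}=t_0\mathbb Z$ for some $t_0>0$. The point $\operatorname{Exp}(t_0z/2)$ differs from $o$ and is fixed by the involution $aG\mapsto\tau(a)G$. But $o$ is an isolated fixed point, because the differential there is $-1$. So the fixed set is disconnected, contradicting (F3). ∎

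## 3. The universal map and 2-form

Return to the Manin triple and fix an $r$-matrix. The map equal to $1$ on $\mathfrak g$ and $-1$ on $\mathfrak p$ integrates to an involution $\tau$ of $D$. Let $G_0$ be the identity component of $D^\tau$. Then $X=D/G_0$ is simply connected. The map
$$j:H\to X,\qquad j(h)=h\,o,$$
is a local diffeomorphism relating $\zeta_H$ to $\zeta_X$ for all $\zeta\in\mathfrak d$.

**Lemma 2.** *The following are equivalent:*

(i) *$\operatorname{Ad}_a\mathfrak g\cap\mathfrak h=0$ for all $a\in D$;*

(ii) *$j$ is a diffeomorphism;*

(iii) *the dressing vector fields are complete.*

*They imply (T), and they follow from (S) and (T) together.*

**Proof.** Under (i), all $H$-orbits in $X$ are open. So $H$ is transitive and $j$ is a covering, which gives (ii). Clearly (ii) implies (iii).

Under (iii), $j(H)$ is invariant under $G_0$ and $H$, which generate $D$. So $H$ acts transitively with discrete stabilizers, which gives (i).

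Condition (T) is a special case of (i). Under (S), Proposition 1 gives $D=\exp(\mathfrak p)G_0$, so (T) implies (i). ∎

Write $u=u_{\mathfrak g}+u_{\mathfrak p}$ for the decomposition $\mathfrak d=\mathfrak g\oplus\mathfrak p$, and put $\Phi(u,v,w)=\langle[u,v],w\rangle$. Let $\chi$ be the $D$-invariant 3-form on $X$ equal to $\Phi|_{\mathfrak p}$ at $o$. Like every invariant form on a symmetric space, it is closed.

Define a left-invariant 2-form on $H$ by
$$B(a,b)=\langle a_{\mathfrak p},b_{\mathfrak g}\rangle,\qquad a,b\in\mathfrak h.$$
It is skew because $\mathfrak h$ is isotropic. For $a,b,c\in\mathfrak h$, put $U=\sum_{\rm cyc}\Phi(a_{\mathfrak g},b_{\mathfrak g},c_{\mathfrak p})$. Expanding $\Phi(a,b,c)=0$ gives
$$\Phi(a_{\mathfrak p},b_{\mathfrak p},c_{\mathfrak p})=-U.\tag{5}$$
Also $dB(a,b,c)=-\sum_{\rm cyc}B([a,b],c)=-2U$. Therefore
$$dB=2j^*\chi.\tag{6}$$

For $x\in\mathfrak p$, write $A=\operatorname{ad}x$, a skew operator on $\mathfrak d$. Define a 2-form on $\mathfrak p$ by
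$$\varpi_x(v,w)=\langle v,f(A)w\rangle,\qquad f(z)=\frac{\sinh2z-2z}{2z^2}.$$
Here $f$ is odd and entire. Let $\mathfrak c$ be the centre of $\mathfrak d$.

**Proposition 3.** *Assume (S) and (T). Then $E=j^{-1}\circ\operatorname{Exp}:\mathfrak p\to H$ is an analytic equivariant diffeomorphism. The form $\Omega=E^*B+\varpi$ is closed, and*
$$\iota_\zeta\Omega=E^*\theta_\zeta-d\langle x,\zeta\rangle\qquad(\zeta\in\mathfrak g+\mathfrak c).\tag{7}$$
*Here $\zeta$ acts on $\mathfrak p$ through the identification $\operatorname{Exp}:\mathfrak p\to X$.*

**Proof.** The first assertion follows from Proposition 1 and Lemma 2.

By (3), the radial primitive of the closed form $\operatorname{Exp}^*\chi$, evaluated at $x$ on $v,w$, is
$$\int_0^1\Phi\Big(x,\frac{\sinh sA}{A}v,\frac{\sinh sA}{A}w\Big)ds=-\Big\langle v,\int_0^1\frac{\sinh^2sA}{A}\,ds\;w\Big\rangle=-\tfrac12\varpi_x(v,w).$$
So $d\varpi=-2\operatorname{Exp}^*\chi$, and (6) gives $d\Omega=0$.

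To prove (7), put $h=E(x)$ and write its image in $D$ as $\exp(x)g$ with $g\in G_0$. For $w\in\mathfrak p$, put $b=h^{-1}dE_x(w)$. By (3), $\operatorname{Ad}_gb_{\mathfrak p}=\frac{\sinh A}{A}w$. The vectors $u=\operatorname{Ad}_{h^{-1}}\zeta$ and $h^{-1}\zeta_H$ have the same $\mathfrak p$-component. Hence
$$(\iota_\zeta E^*B)(w)=\langle u,b\rangle-\langle u,b_{\mathfrak p}\rangle=(E^*\theta_\zeta)(w)-\Big\langle e^{-A}\zeta,\frac{\sinh A}{A}w\Big\rangle.\tag{8}$$

If $\zeta\in\mathfrak g$, the last pairing equals $\langle\zeta,\frac{\sinh2A}{2A}w\rangle$. The vector field of $\zeta$ at $x$ is $-A\zeta$, and
$$\varpi_x(-A\zeta,w)=\Big\langle\zeta,\Big(\frac{\sinh2A}{2A}-1\Big)w\Big\rangle.$$
Adding this to (8) gives (7).

Since $\mathfrak c$ is $\tau$-stable, it remains to treat $\zeta\in\mathfrak c\cap\mathfrak p$. Its vector field is the constant field $\zeta$. The last pairing in (8), $\varpi_x(\zeta,w)$ and $\langle w,\zeta\rangle$ all vanish, so (7) holds again. ∎

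## 4. Proof of Theorem A

**(c)⇒(a).** Take $E$ and $\Omega$ from Proposition 3, with $\mathfrak p=\mathfrak g^*$. The form $\Omega$ is exact because it is a closed form on a vector space. Define $\mu$ and $\tilde\omega$ by (2). Then $\mu$ is equivariant, $\tilde\omega$ is closed, and (7) gives
$$\iota_{\xi_M}\tilde\omega=d\langle\mu,\xi\rangle.$$
The difference $\omega-\tilde\omega=\mu^*\Omega$ annihilates $\ker dm$.

If $\iota_w\tilde\omega=0$, the displayed identity gives $d\mu(w)=0$. Then $\iota_w\omega=0$, so $w=0$. Thus $\tilde\omega$ is symplectic.

Conversely, given a Hamiltonian space, put $m=E\mu$ and $\omega=\tilde\omega+\mu^*\Omega$. Then $\iota_{\xi_M}\omega=m^*\theta_\xi$. The forms $\theta_\xi$ span $T^*H$, so the same argument shows that $\omega$ is nondegenerate. Hence (2) is a bijection.

**(a)⇒(b).** By (F1), every point of $H$ is a value of some moment map $m$. Both $m$ and $E^{-1}m$ are equivariant, so $E$ is equivariant. The dressing action is therefore complete and conjugate to the coadjoint action.

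Now choose a submersive $m$ with $1$ in its image. Shrink $M$ so that $m$ has connected fibres. The form $\omega-\tilde\omega$ is closed and annihilates $\ker dm$, so it equals $m^*\beta$ for a closed form $\beta$ near $1$. The two moment map equations give
$$\iota_{\xi_H}\beta=\theta_\xi-d\langle E^{-1},\xi\rangle,\qquad\text{so}\qquad\mathcal L_{\xi_H}\beta=d\theta_\xi.$$
The field $\xi_H$ vanishes at $1$, with linearization $a\mapsto\xi\cdot a$. Evaluating the last equation at $1$ gives (1) with $\sigma=\beta_1$. So $\mathfrak g$ is coboundary.

**(b)⇒(c).** Take any $r$-matrix. By Lemma 2, (T) holds and $j$ identifies $H$ equivariantly with $X$. The set $Z(\Sigma)$ is the fixed set of a family of one-parameter subgroups, so by (b) it is homeomorphic to a vector space. Proposition 1 gives (S). This also proves the assertion about every $r$-matrix. ∎

## 5. Proof of the Corollary

**1. Compact groups.** The right-trivialized Poisson tensor is a group cocycle with values in $\wedge^2\mathfrak g$. By averaging it is a coboundary, so an $r$-matrix exists.

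The group $G_0$ acts on $\mathfrak d\cong\mathfrak g\oplus\mathfrak g^*$ through a compact group. Inside the $D$-orbit of $\mathfrak h$ in the Grassmannian, the $G_0$-orbit of $\mathfrak h$ is therefore compact. It is also open, since $\mathfrak g+\mathfrak h=\mathfrak d$. Hence
$$\text{every }D\text{-conjugate of }\mathfrak h\text{ is a }G_0\text{-conjugate of }\mathfrak h.\tag{9}$$
All these conjugates are transverse to $\mathfrak g$. By Lemma 2, (T) holds and $j$ is a diffeomorphism. By (6), $\chi$ is exact.

Write $\mathfrak g=\mathfrak z\oplus\bigoplus_i\mathfrak s_i$, with $\mathfrak z$ central and $\mathfrak s_i$ simple. Decompose $\mathfrak p=\mathfrak p_{\mathfrak z}\oplus\bigoplus_i\mathfrak p_i$ dually. Then
$$\Phi|_{\mathfrak p}\in(\wedge^3\mathfrak g)^{\mathfrak g}=\wedge^3\mathfrak z\oplus\bigoplus_i(\wedge^3\mathfrak s_i)^{\mathfrak s_i},$$
and each $(\wedge^3\mathfrak s_i)^{\mathfrak s_i}$ is spanned by the Cartan 3-form. The $\wedge^3\mathfrak z$ component vanishes by (5), since $\mathfrak p_{\mathfrak z}\perp[\mathfrak g,\mathfrak g]$.

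The bracket on $\mathfrak p$ is determined by $\Phi|_{\mathfrak p}$. We therefore get an orthogonal decomposition into ideals
$$\mathfrak d=\mathfrak c\oplus\bigoplus_i\mathfrak d_i,\qquad\mathfrak c=\mathfrak z\oplus\mathfrak p_{\mathfrak z},\qquad\mathfrak d_i\cong\mathfrak s_i\otimes\mathbb R[\epsilon]/(\epsilon^2-c_i),\tag{10}$$
where $c_i\in\mathbb R$ and $\mathfrak p_i=\epsilon\mathfrak s_i$.

Suppose $c_i>0$. Then $\mathfrak d_i\cong\mathfrak s_i\oplus\mathfrak s_i$ generates a compact subgroup of $D$. Its orbit through $o$ is a symmetric space, on which $\chi$ restricts to a nonzero exact invariant form. Averaging gives an invariant primitive. This is impossible, since invariant forms are closed.

So all $c_i\le0$. The operator $(\operatorname{ad}\epsilon\xi)^2=c_i(\operatorname{ad}\xi)^2$ then has nonnegative spectrum for every $\xi\in\mathfrak s_i$, which proves (S).

**2. Triangular structures.** Here $(\operatorname{ad}x)^2=0$, so (S) holds. Regard $r$ as a map $\mathfrak p\to\mathfrak g$, so that $\mathfrak h=\{y+ry:y\in\mathfrak p\}$. Define a product on $\mathfrak p$ by $xy=[rx,y]$. Since $\mathfrak h$ is a subalgebra, $r(xy-yx)=[rx,ry]$, so (F4) applies. We have
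$$e^{-\operatorname{ad}x}(y+ry)=ry+(1+R_x)y.$$
Thus (T) says that all $1+R_x$ are invertible. Finally, $\operatorname{tr}R_x=\langle x,\sum_i[\xi_i,rx^i]\rangle$, which gives the claim. The link between triangular structures and complete left-symmetric algebras is known; see [13].

**3. Simple algebras.** An $r$-matrix exists by Whitehead's lemma. Suppose it is not triangular. Then the nonzero ideal $[\mathfrak p,\mathfrak p]$ equals $\mathfrak g$.

The radical of $\mathfrak d$ is $\tau$-stable and meets $\mathfrak g$ trivially, so it is a submodule of the irreducible module $\mathfrak p$. It is not $\mathfrak p$, so $\mathfrak d$ is semisimple. If (S) held, (4) would make $\mathfrak g$ compact. Hence (a) fails for noncompact $\mathfrak g$. The triangular case is part 2.

**4. Doubles.** For $\mathfrak g=\mathfrak f\ltimes\mathfrak f^*$ we have $\mathfrak d=\mathfrak g\times\mathfrak g$. Here $\mathfrak g$ is the diagonal, $\mathfrak p$ is the antidiagonal, and $\mathfrak h=\mathfrak f\times\mathfrak f^*$.

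Let $F$ be the simply connected group of $\mathfrak f$. Then $X=F\ltimes\mathfrak f^*$, and $j(u,\alpha)=u\alpha^{-1}$ is a diffeomorphism. So (T) holds. If $x\in\mathfrak g$ has $\mathfrak f$-component $x_0$, the eigenvalues of $\operatorname{ad}(x,-x)$ are those of $\pm\operatorname{ad}_{\mathfrak f}x_0$. So (S) holds exactly when $\mathfrak f$ is exponential. ∎

**None of the conditions in Theorem A is redundant.**

* Take $\mathfrak f=\mathfrak e(2)$ in part 4. The bialgebra is coboundary and complete, and $H\cong\mathbb R^6$, but (S) fails. The local theorem of [6] applies, yet no choice of $E$ gives a global one.
* Take $[\xi_1,\xi_2]=\xi_2$ and $r=\xi_1\wedge\xi_2$. Then (S) holds and (T) fails.
* Take $\mathfrak g$ abelian and $\mathfrak h$ solvable and nonabelian. The dressing action is the trivial action on a Euclidean space, but $\mathfrak g$ is not coboundary.

## 6. Proof of Theorem B

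We may assume that $M$ is connected. Keep the notation of (10), and put $\mathfrak s=\bigoplus\mathfrak s_i$ and $\mathfrak p_{\mathfrak s}=\bigoplus\mathfrak p_i$. We will apply Proposition 3 to a second Manin triple determined by the action. Attaching Lagrangian subalgebras to points is an idea of Drinfeld [14].

**Step 1: a family of Lagrangian subalgebras.** With $\vartheta$ as in (F2), put
$$a_\xi=\vartheta(\xi_M),\qquad s_\xi=\xi-a_\xi,\qquad\mathfrak l_p=\{s_\xi(p):\xi\in\mathfrak g\}.$$
Since $\langle a_\eta,\xi\rangle=\omega(\xi_M,\eta_M)$ is skew, $\mathfrak l_p$ is a Lagrangian complement of $\mathfrak h$. Writing $\vartheta_\xi=\langle\vartheta,\xi\rangle$, Cartan's formulas and (F2) give
$$d\langle a_\eta,\xi\rangle=\vartheta_{[\xi,\eta]}+\iota_{\xi_M}d\vartheta_\eta-\iota_{\eta_M}d\vartheta_\xi=\langle\vartheta,[s_\xi,s_\eta]\rangle.\tag{11}$$
It follows that $\langle ds_\eta-[\vartheta,s_\eta],s_\xi\rangle=0$ for all $\xi$, that is,
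$$ds_\eta\equiv[\vartheta,s_\eta]\pmod{\mathfrak l_p}.\tag{12}$$
Equation (11) also gives
$$0=d\omega(\xi_M,\eta_M,\zeta_M)=\sum_{\rm cyc}\langle a_\zeta,[s_\xi,s_\eta]+[\xi,\eta]\rangle=-2\Phi(s_\xi,s_\eta,s_\zeta).$$
For the last equality, both sides expand to $2\sum_{\rm cyc}\big(\Phi(\xi,\eta,a_\zeta)-\Phi(\xi,a_\eta,a_\zeta)\big)$. So $\mathfrak l_p$ is a subalgebra.

Consequently $\xi$ and $a_\xi(p)$ induce the same tangent vector to the Grassmannian at $\mathfrak l_p$. By (12), the map $p\mapsto\mathfrak l_p$ is $\mathfrak g$-equivariant. The fields $\xi_M$ are complete, so every $G_0$-conjugate of $\mathfrak l_p$ is some $\mathfrak l_q$, and is transverse to $\mathfrak h$. By (9),
$$\text{every }D\text{-conjugate of }\mathfrak l_p\text{ is transverse to }\mathfrak h.\tag{13}$$

**Step 2: a second Manin triple.** Fix $p_0\in M$, and let $L_0$ be the simply connected group of $\mathfrak l_{p_0}$. By (13), the action of $H\times L_0$ on $D$ by left and right multiplication has only open orbits. So multiplication $H\times L_0\to D$ is a covering, hence a diffeomorphism.

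The group $H\cong\mathfrak g^*$ is contractible by part 1 of the Corollary. Thus $L_0$ is a closed subgroup homotopy equivalent to $D$. A connected Lie group deformation retracts onto any maximal compact subgroup. Comparing top nonzero homology degrees shows that a maximal compact subgroup of $L_0$ is also maximal compact in $D$.

By conjugacy of maximal compact subgroups, some conjugate of $L_0$ contains the compact subgroup generated by $\mathfrak s$. Since $D=HL_0$, there is $h_0\in H$ with
$$\mathfrak s\subset\mathfrak l:=\operatorname{Ad}_{h_0^{-1}}\mathfrak l_{p_0}.$$
Then $\mathfrak l\subset\mathfrak s^\perp=\mathfrak s\oplus\mathfrak c$, so $\mathfrak l=\mathfrak s\oplus(\mathfrak l\cap\mathfrak c)$.

Let $V\subset\mathfrak c$ be the projection of $\mathfrak h\cap\mathfrak s^\perp$ along $\mathfrak s$. It is isotropic of dimension $\dim\mathfrak z$. It meets $\mathfrak g$ and $\mathfrak l$ trivially, because both contain $\mathfrak s$ and are transverse to $\mathfrak h$. Hence
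$$\mathfrak q=\mathfrak p_{\mathfrak s}\oplus V$$
is a Lagrangian complement of both $\mathfrak g$ and $\mathfrak l$, and $[\mathfrak l,\mathfrak q]\subset\mathfrak q$.

The Manin triple $(\mathfrak d,\mathfrak l,\mathfrak h)$ with complement $\mathfrak q$ satisfies (S), since $\mathfrak p_{\mathfrak s}$ does and $V$ is central. It satisfies (T) by (13). Section 3 now provides a symmetric space $X'$, diffeomorphisms $j':H\to X'$ and $E':\mathfrak q\to H$, and a closed form $\Omega'$ on $\mathfrak q$. Equation (7) holds for all $\zeta\in\mathfrak l+\mathfrak c$, and this space contains $\mathfrak g$.

**Step 3: the form on the universal cover.** Let $\hat M$ be the universal cover of $M$. By (F2) there is a map $m:\hat M\to H$ with $m^*\theta=\vartheta$, taking a lift of $p_0$ to $h_0$. By (12), $\operatorname{Ad}_{m(p)^{-1}}\mathfrak l_p$ is constant, so it equals $\mathfrak l$.

Thus $\mathfrak l_p$ is the stabilizer algebra of $j'(m(p))$, and
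$$d(j'm)(\xi_M)=(a_\xi)_{X'}=\xi_{X'}.$$
So $\mu=E'^{-1}m$ is $\mathfrak g$-equivariant for the action on $\mathfrak q\cong X'$.

Put $\tilde\omega=\omega-\mu^*\Omega'$ on $\hat M$. It is closed, and (7) gives $\iota_{\xi_M}\tilde\omega=d\langle\mu,\xi\rangle$. So it is invariant. Since $\mathfrak q$ pairs perfectly with $\mathfrak g$, the argument of Section 4 shows that it is nondegenerate.

**Step 4: descent and exactness.** A deck transformation replaces $m$ by $mn$ for a constant $n\in H$ with $\operatorname{Ad}_n\mathfrak l=\mathfrak l$. The point $j'(n)$ is then fixed by $\mathfrak s$, so it equals $\operatorname{Exp}v$ for some $v\in V$. Since $v$ is central, the deck transformation replaces $\mu$ by $\mu+v$. It therefore suffices to find a primitive of $\Omega'$ that is invariant under translations by $V$.

For $v\in V$, (7) reads $\iota_v\Omega'=E'^*\theta_v$. This form is closed because $v$ is central. So $\Omega'$ is $V$-invariant.

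The pull-back of $\Omega'$ to $V$ is thus constant, and we compute it at $0$. For $v_1,v_2\in V$, the definition of $V$ gives $dE'_0(v_k)=v_k+\eta_k$ with $\eta_k\in\mathfrak s$. Hence
$$\Omega'_0(v_1,v_2)=\langle v_1,\eta_2\rangle=0.$$

The homotopy operator of the retraction $(u,v)\mapsto(tu,v)$ of $\mathfrak p_{\mathfrak s}\oplus V$ onto $V$ now gives a $V$-invariant 1-form $\alpha$ with $d\alpha=\Omega'$. The form $\mu^*\alpha$ descends to $M$. So
$$\tilde\omega=\omega-d(\mu^*\alpha)$$
is a $K$-invariant symplectic form on $M$, cohomologous to $\omega$. ∎

**Scope.** These results extend the main theorem of [1]. For noncompact groups I do not claim its Ginzburg–Weinstein corollary, that $\omega$ and $\tilde\omega$ are symplectomorphic. The Moser argument for that corollary uses compactness of the orbits.
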